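\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The unitary times of generalized coherent state transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact connected Lie group $K$ and an invariant uniformly convex Hamiltonian $h$ on $T^*K$, we study the coherent state transform given by Heisenberg evolution for complex time $-\tau$ followed by geometric quantization evolution for time $+\tau$. When $h$ is quadratic, this transform is unitary for every $t=\operatorname{Im}\tau>0$. We determine what can happen otherwise: a set $T\subset(0,\infty)$ is the set of times at which the transform of some nonquadratic $h$ is unitary if and only if $\sum_{t\in T}1/t<\infty$. In particular, every $K$ carries nonquadratic Hamiltonians whose transforms are exactly unitary at infinitely many times. We also show, for $\dim K\geq2$, that the unitarity defect of a nonquadratic Hamiltonian is never $o(t^{\dim K/2})$ as $t\to0$, and that this exponent is optimal.
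\end{abstract}

\section{Introduction}

In \cite{Hall94}, Hall constructed the coherent state transform (CST) of a compact Lie group $K$, a unitary map from $L^2(K)$ onto a space of holomorphic functions on $K_{\mathbb C}$. In \cite{Hall02} he identified it with the pairing between the half-form quantizations of $T^*K$ in the vertical and in the standard K\"ahler polarization. It was later understood as parallel transport along the family of polarizations generated by the kinetic energy \cite{FMMN05,FMMN06,LS14}. This exact unitarity is exceptional. Sz\H{o}ke \cite{Sz17} has shown that, among irreducible simply connected compact symmetric spaces, only the groups give a projectively flat family of quantizations.

Kirwin, Mour\~ao and Nunes \cite{KMN13} kept the group and replaced the kinetic energy by any invariant uniformly convex function $h$, called a complexifier. The flow of $h$ at a complex time $\tau$, with $t=\operatorname{Im}\tau>0$, produces a K\"ahler quantization $\mathcal H_\tau$ and an operator $e^{-i\tau\hat h}$ from $L^2(K)$ to $\mathcal H_\tau$. Their main theorem provides an invariant operator $E(\tau,h)$ for which $e^{-i\tau\hat h}\circ E(\tau,h)$ is unitary. For the kinetic energy, $E(it,h)=e^{-tQ}$ with $Q$ independent of $t$, so that the transform
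\begin{equation}\label{eq:V}
V_\tau=e^{-i\tau\hat h}\circ e^{i\tau Q}
\end{equation}
is unitary. They state that this fails in general for nonquadratic $h$, and illustrate the failure with a quartic Hamiltonian on the circle. In \cite{KMN14} they introduced a natural quantization $Q=Q(h)$ of every complexifier, and showed that it makes \eqref{eq:V} asymptotically unitary in the semiclassical and large time limits; see also \cite{BHKMN,BFHMN}. These results do not say whether, or how often, a nonquadratic complexifier can give an exactly unitary transform.

In this article, we answer this question for every compact connected $K$ (Theorem \ref{thm:main}). We will show that a set $T\subset(0,\infty)$ is exactly the set of unitary times of some nonquadratic complexifier if and only if it satisfies the M\"untz condition
\begin{equation}\label{eq:muntz}
\sum_{t\in T}\frac1t<\infty .
\end{equation}
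Necessity holds for any invariant operator $Q$, and the examples use $Q=Q(h)$. Thus unitarity at the prime times, or along any sequence of times tending to zero, however sparse, forces $h$ to be quadratic. On the other hand, there are nonquadratic complexifiers whose transforms are unitary precisely at the times $1,4,9,16,\dots$.

Rigidity at small times comes with a rate (Theorem \ref{thm:gap}). If $\dim K\geq2$, we will see that
\[
\|V_{it}^*V_{it}-1\|=o\big(t^{\dim K/2}\big)\qquad(t\to0)
\]
already forces $h$ to be quadratic, and that $o$ cannot be replaced by $O$. For the circle we obtain rigidity only under the stronger hypothesis $o(t)$.

The starting point is Kirillov's character formula, used for the quadratic CST by Huebschmann \cite{Hu08}. It turns unitarity into the exactness of a Laplace approximation at a discrete family of orbits. A related exactness problem, with all parameter values available, is classical in statistics \cite{Da80,Ha18}. For rigidity, we combine the compactness proof of the L\'evy--Khinchin formula \cite[Ch.~XVII]{Fe71} with Beurling's method of sampling by Bernstein's inequality \cite{Be89}. For existence, we perturb a quadratic function periodically, and reduce the problem to a nonlinear interpolation problem for Laplace transforms. This is solved with an entire function of the kind introduced by Luxemburg and Korevaar \cite{LK71}.

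\section{Preliminaries}

Let $K$ be a compact connected Lie group of dimension $n\geq1$, with Haar probability measure $dx$. We write $X\cdot Y$ for an invariant inner product on its Lie algebra $\kk$, and identify $T^*K$ with $K\times\kk$. Fix a maximal torus, with Lie algebra $\ft$ of dimension $r$ and Weyl group $W$. Its characters are written $e^X\mapsto e^{i\lambda\cdot X}$, with $\lambda$ in a lattice $\Lambda\subset\ft$. Let $\Delta^+$ be a set of positive roots, $\rho$ their half-sum, and
\[
\varpi(Y)=\prod_{\alpha\in\Delta^+}\alpha\cdot Y,\qquad
\eta(Y)=\prod_{\alpha\in\Delta^+}\frac{\sinh(\alpha\cdot Y)}{\alpha\cdot Y},\qquad Y\in\ft .
\]
We extend $\eta$ to an $Ad$-invariant function on $\kk$. For dominant $\lambda\in\Lambda$, let $\pi^\lambda$ be the irreducible representation of highest weight $\lambda$, with dimension $d_\lambda$ and character $\chi_\lambda$. We will use Kirillov's formula and Harish-Chandra's formula in the forms
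\begin{align}
\chi_\lambda(e^{2iX})\,\eta(X)&=d_\lambda\int_Ke^{-2(\lambda+\rho)\cdot Ad_xX}\,dx,&&X\in\kk,\label{eq:kir}\\
\int_Ke^{\mu\cdot Ad_xX}\,dx&=c_K\,\frac{\sum_{w\in W}\det(w)\,e^{w\mu\cdot X}}{\varpi(\mu)\varpi(X)},&&\mu,X\in\ft\text{ regular},\label{eq:hc}
\end{align}
where $c_K>0$ depends only on $K$ and the inner product.

Let $\Sigma\subset\kk$ be the union of the adjoint orbits of the points $-(\lambda+\rho)$, for $\lambda$ dominant. Every orbit meets the negative Weyl chamber, so $\Sigma$ is \emph{relatively dense}: there is an $R$ such that every point of $\kk$ lies within distance $R$ of $\Sigma$.

A \emph{complexifier} is a smooth $Ad$-invariant function $h:\kk\to\RR$ whose Hessian $H$ satisfies $H\geq c_0\mathbf 1$ for some $c_0>0$. (This is the sense in which the lower bound on $H$ is used in \cite{KMN13}.) We call $h$ \emph{quadratic} if it is a polynomial of degree two. The gradient $u=\nabla h$ is a diffeomorphism of $\kk$. We put
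\[
\phi(u)=\sup_Y\,(Y\cdot u-h(Y)),\qquad m(u)=\sqrt{\det\phi''(u)},
\]
\[
D_h(\mu,Y)=h(\mu)-h(Y)-(\mu-Y)\cdot\nabla h(Y)\geq0 .
\]
Then $0<\phi''\leq c_0^{-1}\mathbf 1$, so $m$ is bounded, and $\phi(u)/|u|\to\infty$ as $|u|\to\infty$. Hence, for $s>0$, the integral
\begin{equation}\label{eq:I}
\begin{split}
I_\mu(s)&=\Big(\frac s{2\pi}\Big)^{n/2}\int_\kk e^{-sD_h(\mu,Y)}\sqrt{\det H(Y)}\,dY\\
&=e^{-sh(\mu)}\Big(\frac s{2\pi}\Big)^{n/2}\int_\kk e^{s(\mu\cdot u-\phi(u))}m(u)\,du
\end{split}
\end{equation}
converges. It is identically $1$ when $h$ is quadratic. Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{Generalized CSTs and their unitary times}

In this section, we recall the quantizations attached to a complexifier, express the failure of unitarity in terms of $I_\mu$, and state the main theorem.

Let $t=\operatorname{Im}\tau>0$. The half-form Hilbert space $\mathcal H_\tau$ of \cite{KMN13} is identified with the closed span of the functions $\pi^\lambda_{ab}(xe^{\tau u(Y)})$ in the $L^2$-space of the measure
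\begin{equation}\label{eq:measure}
(t/\pi)^{n/2}\,e^{-2t(Y\cdot u-h)}\,\eta(tu)\sqrt{\det H}\,dx\,dY .
\end{equation}
The operator $e^{-i\tau\hat h}$ sends $\pi^\lambda_{ab}\in L^2(K)$ to $\pi^\lambda_{ab}(xe^{\tau u})$. Kirwin, Mour\~ao and Nunes prove the following.

\begin{thm}[\cite{KMN13}]
The functions $\pi^\lambda_{ab}(xe^{\tau u})$ form an orthogonal basis of $\mathcal H_\tau$, and their norms $a_\lambda(t)$ depend only on $\lambda$ and $t$. If $E(\tau,h)$ acts on the $\lambda$-th Peter--Weyl summand by $d_\lambda^{-1/2}a_\lambda(t)^{-1}$, then $e^{-i\tau\hat h}\circ E(\tau,h)$ is unitary.
\end{thm}

By an \emph{invariant operator} we mean a self-adjoint operator $Q$ on $L^2(K)$ which acts by a real scalar on each Peter--Weyl summand. We write the $\lambda$-th scalar as $q(-(\lambda+\rho))$, where $q$ is an $Ad$-invariant function on $\Sigma$. The operator $Q(h)$ of \cite{KMN14} is given by $q=h|_\Sigma$.

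\begin{defn}
Let $V_\tau$ be given by \eqref{eq:V}. The \emph{unitarity defect} of $(h,Q)$ is
\[
\delta(t)=\|V_\tau^*V_\tau-1\|=\sup_\lambda\big|d_\lambda a_\lambda(t)^2e^{-2tq(-(\lambda+\rho))}-1\big|\in[0,\infty],
\]
and its set of \emph{unitary times} is $\TT(h,Q)=\{t>0:\delta(t)=0\}$.
\end{defn}

Thus $t\in\TT(h,Q)$ if and only if $V_\tau$ is unitary, or equivalently $E(it,h)=e^{-tQ}$. It will be convenient to put $s=2t$ and $\varepsilon(s)=\delta(s/2)$.

\begin{lem}\label{lem:defect}
We have
\begin{equation}\label{eq:eps}
\varepsilon(s)=\sup_{\mu\in\Sigma}\big|e^{s(h(\mu)-q(\mu))}I_\mu(s)-1\big| .
\end{equation}
\end{lem}

\begin{proof}
Schur orthogonality gives $\int_K|\pi^\lambda_{ab}(xe^{\tau u})|^2dx=d_\lambda^{-1}\pi^\lambda_{bb}(e^{2itu})$. Since \eqref{eq:measure} is $Ad$-invariant in $Y$, we may replace $\pi^\lambda_{bb}$ by $\chi_\lambda/d_\lambda$ when we integrate over $Y$. By \eqref{eq:kir} and $Ad$-invariance again, we may then replace $\chi_\lambda(e^{2itu})\eta(tu)$ by $d_\lambda e^{s\mu\cdot u}$, where $\mu=-(\lambda+\rho)$. This gives $d_\lambda a_\lambda(t)^2=e^{sh(\mu)}I_\mu(s)$. Finally, $I_\mu$ depends only on the orbit of $\mu$.
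\end{proof}

In particular, $\TT(h,Q(h))=(0,\infty)$ for quadratic $h$, which is Hall's theorem. Our main result describes all the other cases.

\begin{thm}\label{thm:main}
Let $K$ be a compact connected Lie group of positive dimension.
\begin{enumerate}
\item If $h$ is a nonquadratic complexifier and $Q$ is any invariant operator, then $T=\TT(h,Q)$ satisfies \eqref{eq:muntz}.
\item If $T\subset(0,\infty)$ satisfies \eqref{eq:muntz}, then there is a nonquadratic complexifier $h$ with $\TT(h,Q(h))=T$.
\end{enumerate}
\end{thm}

Part (1) is proved in Section \ref{sec:small}, and part (2) in Sections \ref{sec:periodic} and \ref{sec:prescribed}.

\begin{rem}
If $E(ikt_0,h)=E(it_0,h)^k$ for a single $t_0>0$ and all integers $k\geq1$, then (1), applied to $Q=-t_0^{-1}\log E(it_0,h)$, shows that $h$ is quadratic. By (2), the same identity for all squares $k$, or for all powers of two, does not force $h$ to be quadratic.
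\end{rem}

\section{Small imaginary time and rigidity of the complexifier}\label{sec:small}

We now show that the defect of a nonquadratic complexifier cannot be too small near $t=0$.

\begin{thm}\label{thm:gap}
Let $h$ be a nonquadratic complexifier and $Q$ an invariant operator. Then
\begin{enumerate}
\item for every $c>0$, we have $\delta(t)>e^{-c/t}$ for all sufficiently small $t>0$, and
\item $\limsup_{t\to0}\,t^{-\max(1,\,n/2)}\,\delta(t)>0$.
\end{enumerate}
On every $K$ there is a nonquadratic $h$ for which the defect of $(h,Q(h))$ is $O(t^{n/2})$ as $t\to0$. The exponent in (2) is therefore optimal for $n\geq2$.
\end{thm}

The proof rests on three lemmas. They use only formula \eqref{eq:eps}, the uniform convexity of $h$ and the relative density of $\Sigma$. The right-hand side of \eqref{eq:eps} is unchanged if we add the same affine function to $h$ and $q$, or apply an invertible affine change of variable to $(h,q,\Sigma)$. We will use these normalizations freely, although they destroy $Ad$-invariance.

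\begin{lem}\label{lem:levy}
Suppose that $\varepsilon(s_j)=o(s_j)$ along a strictly decreasing sequence $s_j\to0$. Then $q$ is the restriction to $\Sigma$ of a quadratic polynomial with positive definite Hessian.
\end{lem}

\begin{proof}
We may assume that $\varepsilon(s_j)\leq1/2$ for all $j$. The function $s^{-n/2}I_\mu(s)$ is decreasing, so \eqref{eq:eps} at $s_1$ and $s_2$ gives $e^{s_1(q-h)}\leq Ce^{s_2(q-h)}$ on $\Sigma$. Hence
\begin{equation}\label{eq:qh}
q\leq h+C\quad\text{on }\Sigma .
\end{equation}
Normalize so that $0\in\Sigma$, $h(0)=0$ and $\nabla h(0)=0$. Then $\phi\geq\phi(0)=0$. Let $P_j$ be the image of $(s_j/2\pi)^{n/2}e^{-s_j\phi}m\,du$ under $u\mapsto x=s_ju$. By \eqref{eq:I} and \eqref{eq:eps},
\begin{equation}\label{eq:moments}
\int e^{\mu\cdot x}dP_j=e^{s_jq(\mu)}(1+o(s_j)),\quad\text{uniformly in }\mu\in\Sigma .
\end{equation}

We first derive a L\'evy--Khinchin formula for $q$. Given $N$, choose finitely many $\mu_i\in\Sigma$ whose convex hull contains the ball of radius $N+1$ about $0$. Choose $c_i>0$ with $\sum c_i\mu_i=0$. Then
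\[
\sum_ic_i(e^{\mu_i\cdot x}-1)=\sum_ic_i(e^{\mu_i\cdot x}-1-\mu_i\cdot x)\geq c|x|^2e^{N|x|},
\]
since every term of the second sum is nonnegative and $\mu_i\cdot x\geq(N+1)|x|$ for some $i$. By \eqref{eq:moments},
\begin{equation}\label{eq:tight}
\int|x|^2e^{N|x|}dP_j\leq C_Ns_j .
\end{equation}
Along a subsequence, the matrix-valued measures $s_j^{-1}(x\otimes x)P_j$ therefore converge to $A\delta_0+(x\otimes x)\nu$, against all continuous functions of at most exponential growth. Here $A\geq0$, and $\nu$ is a positive measure on $\kk\setminus\{0\}$ with $\int|x|^2e^{N|x|}d\nu<\infty$ for all $N$. So $s_j^{-1}\int(e^{\mu\cdot x}-1-\mu\cdot x)\,dP_j$ converges for each $\mu$. Since $\Sigma$ spans $\kk$, \eqref{eq:moments} then shows that $s_j^{-1}\int x\,dP_j$ has a limit $b$, and that
\begin{equation}\label{eq:LK}
q(\mu)=q(0)+b\cdot\mu+\tfrac12\,\mu\cdot A\mu+\int(e^{\mu\cdot x}-1-\mu\cdot x)\,d\nu(x),\qquad\mu\in\Sigma .
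\end{equation}
It remains to show that $A>0$ and $\nu=0$.

Put $\phi_j(v)=s_j\phi(v/\sqrt{s_j})$, so that $0<\phi_j''\leq C\mathbf 1$ and $|\nabla\phi_j(v)|\leq C|v|$. The image of $P_j$ under $v=x/\sqrt{s_j}$ is
\[
\widetilde P_j=(2\pi)^{-n/2}e^{-\phi_j}\sqrt{\det\phi_j''}\,dv .
\]
By \eqref{eq:moments} and \eqref{eq:tight}, a subsequence converges weakly to a probability measure $\widetilde P$, which has a bounded density. Consider the closed convex cone
\[
\mathcal C=\{\xi:\xi\cdot x\leq0\text{ for all }x\in\supp\nu\}.
\]
We claim that
\begin{equation}\label{eq:cone}
\operatorname{dist}(\nabla\phi_j(v),\mathcal C)\to0\quad\text{locally uniformly in }v .
\end{equation}
Otherwise, along a subsequence, there are bounded $v_j$ with $\xi_j=\nabla\phi_j(v_j)\to\xi$ and $\xi\cdot x_0>0$ for some $x_0\in\supp\nu$. Legendre duality gives $h(\xi_j/\sqrt{s_j})\leq\xi_j\cdot v_j/s_j$. Choose $\mu_j\in\Sigma$ within distance $R$ of $\xi_j/(2\sqrt{s_j})$. This point is the midpoint of $\xi_j/\sqrt{s_j}$ and a bounded vector, so convexity and \eqref{eq:qh} give $q(\mu_j)\leq C/s_j$. But $\mu_j\cdot x\geq c/\sqrt{s_j}$ for $x$ near $x_0$ and $j$ large, so \eqref{eq:LK} gives $q(\mu_j)\geq ce^{c/\sqrt{s_j}}-C/\sqrt{s_j}$. This contradiction proves \eqref{eq:cone}.

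Let $e$ be a unit vector, $B\subset e^\perp$ a ball (a point of measure one if $n=1$), and $\Omega=B+[y_0,y_1]e$. Hadamard's inequality gives $\det\phi_j''\leq C\partial_e^2\phi_j$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:cyl}
\widetilde P_j(\Omega)^2\leq C|\Omega|\int_B\big(\partial_e\phi_j(v+y_1e)-\partial_e\phi_j(v+y_0e)\big)\,dv .
\end{equation}
If $\mathcal C$ had empty interior, it would lie in some $e^\perp$. Then \eqref{eq:cone} and \eqref{eq:cyl} would give $\widetilde P(\Omega)=0$ for all such $\Omega$, which is impossible.

So $\mathcal C$ has interior points. Let $\xi$ be one, and choose $\mu_j\in\Sigma$ with $\xi_j=\sqrt{s_j}\mu_j\to\xi$. For large $j$ and $x\in\supp\nu$ we have $\mu_j\cdot x\leq0$, and so
\[
0\leq s_j(e^{\mu_j\cdot x}-1-\mu_j\cdot x)\leq\min\big(\tfrac12(\xi_j\cdot x)^2,\ \sqrt{s_j}\,|\xi_j\cdot x|\big).
\]
By dominated convergence in \eqref{eq:LK}, and \eqref{eq:moments}, we get $\int e^{\xi_j\cdot v}d\widetilde P_j\to e^{\xi\cdot A\xi/2}$. Apply this also to the vertices of a small simplex around $\xi$. By convexity, the Laplace transforms of the $\widetilde P_j$ are then bounded on a neighborhood of $\xi$ for large $j$, which gives uniform integrability. Thus the Laplace transform of $\widetilde P$ equals $e^{\xi\cdot A\xi/2}$ on an open set, and $\widetilde P$ is the centered Gaussian with covariance $A$. Since $\widetilde P$ has a density, $A>0$.

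Finally, suppose that $x_0\in\supp\nu$, $x_0\neq0$. In \eqref{eq:cyl} take $e=x_0/|x_0|$, $[y_0,y_1]=[0,1]$, and $B$ of radius $a$ about $0$. For $v\in B$ we have $\partial_e\phi_j(v+e)\leq o(1)$ by \eqref{eq:cone}, and $|\partial_e\phi_j(v)|\leq Ca$. Hence $\widetilde P(\Omega)\leq C\sqrt a\,|\Omega|$. As $a\to0$, this contradicts the positivity of the Gaussian density. So $\nu=0$.
\end{proof}

Under the hypothesis of Lemma \ref{lem:levy}, we now normalize instead so that $q(\mu)=|\mu|^2/2$ on $\Sigma$. Put
\[
p(u)=\phi(u)-\tfrac12|u|^2,\qquad\psi_s=e^{-sp}m,\qquad k_s(u)=(s/2\pi)^{n/2}e^{-s|u|^2/2}.
\]
The Hessian $p''$ is bounded, and \eqref{eq:eps} becomes
\begin{equation}\label{eq:conv}
\varepsilon(s)=\sup_\Sigma|k_s*(\psi_s-1)| .
\end{equation}

\begin{lem}\label{lem:bounded}
The functions $p$ and $\nabla p$ are bounded.
\end{lem}

\begin{proof}
Fix $s_2<s_1$ at which $\varepsilon\leq1/2$. By \eqref{eq:conv} and relative density, the integrals of $\psi_{s_1}$ and $\psi_{s_2}$ over unit balls are uniformly bounded. As $k_{s_2}*\psi_{s_2}\geq1/2$ on $\Sigma$, there is then an $R_1$ such that $\int_{|u-\mu|\leq R_1}\psi_{s_2}\geq c$ for all $\mu\in\Sigma$. Where $|p|>M$, we have
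\[
\psi_{s_2}\leq e^{-s_2M}m+e^{-(s_1-s_2)M}\psi_{s_1}.
\]
For $M$ large, each of these balls must therefore meet the set $\{|p|\leq M\}$, so this set is relatively dense. Every $u$ is a convex combination $\sum c_iu_i$ of points of the set at bounded distance from $u$. Taylor's formula at $u$ gives $p(u)=\sum c_ip(u_i)+O(1)$. So $p$ is bounded, and since $p''$ is bounded, so is $\nabla p$.
\end{proof}

The \emph{spectrum} of a function is the support of its Fourier transform. Recall Bernstein's inequality: if $f$ has spectrum in the ball $|\xi|\leq a$, then $\|\partial_ef\|\leq a\|f\|$ for unit vectors $e$, in both the $L^1$ and the $L^\infty$ norm.

\begin{lem}\label{lem:sampling}
There are $c_1,C>0$ such that, for $0<s\leq1$ and every $f\in L^1(\kk)$ with spectrum in $|\xi|\leq a$,
\[
\Big|\int f\,(e^{-sp}m-1)\,du\Big|\leq e^{na^2/2s}\,\|f\|_1\big(2\varepsilon(s)+Ce^{-c_1/s}\big).
\]
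\end{lem}

\begin{proof}
By Lemma \ref{lem:bounded}, $\psi=\psi_s-1$ is bounded uniformly in $s\leq1$. Take a smooth cutoff $\chi$, supported in $|\xi|\leq1/(2R)$ and equal to $1$ near $0$. Write $k_s=k^\flat+k^\sharp$, where $k^\flat$ has Fourier transform $\chi(\xi)e^{-|\xi|^2/2s}$. The derivatives of order at most $n+1$ of $(1-\chi)e^{-|\xi|^2/2s}$ have $L^1$ norm $O(e^{-c_1/s})$, so $\|k^\sharp\|_1\leq Ce^{-c_1/s}$. Bernstein's inequality and relative density give
\[
\|k^\flat*\psi\|_\infty\leq\sup_\Sigma|k^\flat*\psi|+\tfrac12\|k^\flat*\psi\|_\infty .
\]
Together with \eqref{eq:conv}, this yields $\|k_s*\psi\|_\infty\leq2\varepsilon(s)+Ce^{-c_1/s}$.

By Bernstein's inequality in $L^1$, the series $\tilde f=\sum_l(-\Delta/2s)^lf/l!$ converges, with $\|\tilde f\|_1\leq e^{na^2/2s}\|f\|_1$. Since $f=k_s*\tilde f$, we have $\int f\psi=\int\tilde f\,(k_s*\psi)$, and the lemma follows.
\end{proof}

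\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $w$ be the convolution of $(1+|u|^2)^{-n}$ with a nonzero, nonnegative Schwartz function whose spectrum lies in the unit ball. Then $w$ is positive and integrable, its spectrum lies in the unit ball, and
\begin{equation}\label{eq:weight}
|\nabla w|+|w''|\leq Cw .
\end{equation}
If either (1) or (2) fails, the hypothesis of Lemma \ref{lem:levy} holds, so the three lemmas apply. We show that $h$ is then quadratic.

Suppose that (1) fails, so that $\varepsilon(s_j)\leq e^{-c_2/s_j}$ for some $c_2>0$ and some $s_j\to0$. Take $f(u)=w(au)$, with $na^2<\min(c_1,c_2)$. As $p$ is bounded,
\[
\Psi(z)=\int f\,(e^{-zp}m-1)\,du
\]
is entire. By Lemma \ref{lem:sampling}, $\Psi(s_j)=O(e^{-c/s_j})$, so every Taylor coefficient of $\Psi$ at $0$ vanishes. In particular $\Psi''(0)=\int fp^2m=0$. Hence $p=0$, and $h$ is quadratic.

Suppose now that (2) fails, so that $\varepsilon(s)=o(s^{n/2})$ as $s\to0$. For $f=w$ or $f=\Delta w$, put $f_s(u)=f(\sqrt s\,u)$. This function has $L^1$ norm $O(s^{-n/2})$ and spectrum in $|\xi|\leq\sqrt s$. Let $N=n+2$. Apply Lemma \ref{lem:sampling} at the times $ks$, and expand $e^{-ksp}$ with remainder $O(s^N)$. We obtain
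\[
\int f_s(m-1)+\sum_{l=1}^{N-1}\frac{(-k)^l}{l!}\,s^l\!\int f_s\,p^lm=o(1),\qquad k=1,\dots,N .
\]
This is an invertible Vandermonde system. Therefore
\begin{equation}\label{eq:three}
\int w_s(m-1)=o(1),\qquad s\int(\Delta w)_s\,pm=o(1),\qquad s^2\int w_s\,p^2m=o(1).
\end{equation}
We will compare the three finite quantities
\[
\mathsf E=\int w_s(m-1)^2,\qquad\mathsf P=s^2\int w_s\,p^2,\qquad\mathsf G=s\int w_s|\nabla p|^2 .
\]
Recall that $p$, $\nabla p$, $p''$ and $m$ are bounded. From $1\leq2m^2+2(m-1)^2$ and \eqref{eq:three} we get $\mathsf P\leq o(1)+Cs^2\mathsf E$, so $\mathsf P=o(1+\mathsf E)$.

The cofactor matrix of a Hessian is divergence free, so
\[
m^2-1=\det(\mathbf 1+p'')-1=\operatorname{div}(M\nabla p),\qquad M=\int_0^1\operatorname{cof}(\mathbf 1+yp'')\,dy .
\]
The matrix $M$ is bounded, and $M\geq\mathbf 1/n$ because $\mathbf 1+yp''\geq(1-y)\mathbf 1$. Multiply by $sw_sp$ and integrate by parts. With \eqref{eq:weight} and Cauchy--Schwarz, this gives $\mathsf G\leq C\sqrt{\mathsf{PE}}+C\sqrt{\mathsf{PG}}$. Hence $\mathsf G=o(1+\mathsf E)$.

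The map $u\mapsto u+\nabla p(u)$ is a diffeomorphism with Jacobian $m^2$. Using Taylor's formula, \eqref{eq:weight} and \eqref{eq:three}, we find
\begin{align*}
\int w_s(m^2-1)&=\int\big(w_s(u)-w_s(u+\nabla p)\big)m^2=-\int(\nabla w_s\cdot\nabla p)\,m^2+O(\mathsf G)\\
&=s\int(\Delta w)_s\,p+O\big(\mathsf G+\sqrt{\mathsf{GE}}\big)=o(1)+O\big(\mathsf G+\sqrt{\mathsf{GE}}+\sqrt{\mathsf{PE}}\big).
\end{align*}
Consequently $\mathsf E=\int w_s(m^2-1)-2\int w_s(m-1)=o(1+\mathsf E)$, and so $\mathsf E\to0$. Since $w_s\to w(0)>0$ pointwise, Fatou's lemma gives $m\equiv1$. By the J\"orgens--Calabi--Pogorelov theorem \cite{Po72}, a smooth convex solution of $\det\phi''=1$ on $\RR^n$ is a quadratic polynomial. So $h$ is quadratic.

For the last assertion, let $h-|Y|^2/2$ be a nonzero, $C^2$-small, smooth radial function supported in a spherical shell which misses $\Sigma$. Then $h(\mu)=|\mu|^2/2$ on $\Sigma$, and $p$ has compact support. Thus \eqref{eq:conv} holds for $Q=Q(h)$, and gives $\varepsilon(s)\leq(s/2\pi)^{n/2}\|\psi_s-1\|_1=O(s^{n/2})$.
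\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $S=2\TT(h,Q)$, and suppose that $\sum_{s\in S}1/s=\infty$. By Theorem \ref{thm:gap}(1), $s_0=\inf S>0$. For $\mu\in\Sigma$, the function
\[
e^{-z|h(\mu)-q(\mu)|}\,z^{-n/2}\big(e^{z(h(\mu)-q(\mu))}I_\mu(z)-1\big)
\]
is holomorphic for $\re z>0$ and, by \eqref{eq:I}, bounded for $\re z\geq s_0/2$. It vanishes on $S$, which violates the Blaschke condition for that half-plane. So it vanishes identically, for every $\mu$. Then $S=(0,\infty)$, contradicting $s_0>0$.
\end{proof}

\begin{rem}
For $K=S^1$, Theorem \ref{thm:gap} excludes a defect $o(t)$ and gives examples with defect $O(t^{1/2})$. We have not closed this gap. The hypothesis $o(t)$ is needed only in Lemma \ref{lem:levy}.
\end{rem}

\section{Periodic complexifiers}\label{sec:periodic}

In this section, we describe complexifiers for which the conditions coming from the different representations reduce to a single one. We then express that condition through a Laplace transform.

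Let $\Gamma=\frac12\Lambda$. This lattice is $W$-invariant and contains all the points $-(\lambda+\rho)$. For a smooth uniformly convex function $g$ on $\ft$, put
\[
c_g(s)=\Big(\frac s{2\pi}\Big)^{r/2}\int_\ft e^{-sD_g(0,X)}\sqrt{\det g''(X)}\,dX .
\]

\begin{prop}\label{prop:periodic}
Let $g:\ft\to\RR$ be smooth, $W$-invariant and uniformly convex, and suppose that $g(X)-|LX|^2/2$ is $\Gamma$-periodic for some $L>0$. Then $g$ extends to a complexifier $h$, and $I_\mu(s)=c_g(s)$ for all $\mu\in\Sigma$. In particular, $\TT(h,Q(h))=\{t>0:c_g(2t)=1\}$.
\end{prop}

\begin{proof}
By Schwarz's theorem \cite{Sc75}, $g$ is a smooth function of finitely many $W$-invariant polynomials. These extend to invariant polynomials on $\kk$ by Chevalley's restriction theorem, so $g$ has a smooth invariant extension $h$. At a regular $Y\in\ft$, equivariance of $u$ shows that $H$ equals $g''$ on $\ft$, and equals $(\alpha\cdot u)/(\alpha\cdot Y)$ on the real root plane of $\alpha$. If $g''\geq c_0\mathbf 1$, then $(u(Y)-u(Y'))\cdot(Y-Y')\geq c_0|Y-Y'|^2$ on $\ft$. Taking for $Y'$ the reflection of $Y$ in $\alpha^\perp$ shows that these ratios are at least $c_0$. So $h$ is a complexifier, and
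\[
\sqrt{\det H}=\sqrt{\det g''}\;\varpi(u)/\varpi(Y).
\]

Insert this, Weyl's integration formula and \eqref{eq:hc} into \eqref{eq:I}. The terms of the sum over $W$ contribute equally, so for regular $\mu\in\ft$
\begin{equation}\label{eq:radial}
I_\mu(s)=\frac{c_K'}{\varpi(\mu)}\Big(\frac s{2\pi}\Big)^{r/2}\int_\ft\varpi(Y)\,e^{-sD_g(\mu,Y)}\sqrt{\det g''(Y)}\,dY,
\end{equation}
with $c_K'$ independent of $g$. For $\mu\in\Gamma$, the function $g(\mu+X)-g(X)$ is affine in $X$. Hence $D_g(\mu,\mu+X)=D_g(0,X)$ and $g''(\mu+X)=g''(X)$. The integral in \eqref{eq:radial} is therefore $\int\varpi(\mu+X)\,d\sigma(X)$, for the $W$-invariant measure $d\sigma=e^{-sD_g(0,X)}\sqrt{\det g''}\,dX$.

This last expression is an anti-invariant polynomial in $\mu$ of degree at most $\deg\varpi$, so it is a constant multiple of $\varpi(\mu)$. Comparing top-degree terms shows that it equals $\sigma(\ft)\varpi(\mu)$. Thus $I_\mu=c_K'c_g$, and the quadratic case gives $c_K'=1$.
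\end{proof}

We will build $g$ from one radial bump, repeated at the points of a lattice. The bump is parametrized by the distribution of $D_g(0,\cdot)$ under the measure $\sqrt{\det g''}\,dX$.

Fix $\ell>1$, and put $J=[1,\ell]$ and $a=\sqrt{2\ell}$. Let $\mathcal X$ be the space of continuous real functions on $\RR$ which vanish outside $J$, with the supremum norm. For $\gamma\in\mathcal X$ we write
\[
\LL\gamma(z)=\int e^{-z\sigma}\gamma(\sigma)\,d\sigma,\qquad v_0(\sigma)=(2\sigma)^{r/2-1},\qquad v=v_0+\gamma .
\]
Define $y$ and $\varrho$ on $(0,\ell]$ by
\begin{equation}\label{eq:ode}
y'=1+v^2y^{2-r},\quad y=2\sigma\text{ on }(0,1];\qquad\quad\frac{\varrho'}\varrho=\frac{y'-1}y,\quad\varrho(\ell)=a .
\end{equation}
For $\gamma=0$ the solution is $y=2\sigma$, $\varrho=\sqrt{2\sigma}$. For $\|\gamma\|$ small, as we always assume, $v$ is positive, the solution exists and depends continuously on $\gamma$, and $y-2\sigma=O(\|\gamma\|)$. Since $(y/\varrho)'=1/\varrho>0$, we also have $0<y/\varrho\leq y(\ell)/a\leq2a$. Put
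\[
\mathcal E(\gamma)=\frac12\int_J\big(v-y^{r/2-1}\big)^2y^{1-r/2}\,d\sigma .
\]
Then $\mathcal E$ is continuous and $0\leq\mathcal E(\gamma)\leq C\|\gamma\|^2$. Moreover, $\mathcal E(\gamma)=0$ forces $y'=2$, and hence $\gamma=0$.

For $z\in\mathbb C$ and $\xi\in\ft\otimes\mathbb C$, let
\[
A_\gamma(z,\xi)=\int_0^\ell\!\int_{|e|=1}\Big(e^{-(y/\varrho)\,\xi\cdot e}\,v-e^{-\sqrt{2\sigma}\,\xi\cdot e}\,v_0\Big)e^{-z\sigma}\,de\,d\sigma,
\]
where $de$ is the uniform probability measure on the unit sphere of $\ft$. This function is entire in $(z,\xi)$ and continuous in $\gamma$. Uniformly in small $\gamma$, it is Lipschitz in $(z,\xi)$ near $(0,0)$, and satisfies $|A_\gamma|\leq Ce^{2a|\re\xi|}$ for $\re z\geq0$. Also $A_\gamma(z,0)=\LL\gamma(z)$.

Let $L$ be so large that $|\nu|\geq8a$ for all nonzero $\nu\in L\Gamma$. For such $\nu$ and $\re z>0$,
\begin{equation}\label{eq:term}
\big|e^{-z|\nu|^2/2}A_\gamma(z,z\nu)\big|\leq Ce^{-|\nu|^2\re z/4}.
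\end{equation}
We may therefore define a holomorphic function on $\re z>0$, real on the real axis, by
\[
F_\gamma(z)=\sum_{\nu\in L\Gamma\setminus\{0\}}e^{-z|\nu|^2/2}A_\gamma(z,z\nu).
\]

\begin{lem}\label{lem:bump}
Suppose that $\gamma\in\mathcal X$ is small and smooth on $\RR$, and that
\begin{equation}\label{eq:match}
\int\gamma+\mathcal E(\gamma)=0 .
\end{equation}
Then there is a function $g$ as in Proposition \ref{prop:periodic} with
\[
c_g(s)-1=\omega\,(s/2\pi)^{r/2}\big(\LL\gamma(s)+F_\gamma(s)\big),
\]
where $\omega$ is the area of the unit sphere of $\ft$ (so $\omega=2$ if $r=1$).
\end{lem}

\begin{proof}
By \eqref{eq:ode},
\[
\Big(\frac{y^{r/2}}r\Big)'=v+\frac12\big(v-y^{r/2-1}\big)^2y^{1-r/2}.
\]
Integrating over $J$, we see that \eqref{eq:match} means $y(\ell)=2\ell$. So $y=2\sigma$ and $\varrho=\sqrt{2\sigma}$ continue the solution smoothly to $\sigma\geq\ell$, and $\varrho$ is a diffeomorphism of $(0,\infty)$.

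Define a radial function on $\ft$ by $b(X)=y(\sigma)-\sigma$ for $X=\varrho(\sigma)e$, $|e|=1$, and $b(0)=0$. It is a positive multiple of $|X|^2$ near $0$, and equals $|X|^2/2$ for $|X|\geq a$. From \eqref{eq:ode} we get $\nabla b=(y/\varrho)e$. Hence $b''$ has the positive eigenvalues $1/(\varrho\varrho')$ in the radial direction and $y/\varrho^2$ in the other directions. It follows that
\begin{equation}\label{eq:push}
D_b(0,X)=\sigma,\qquad\sqrt{\det b''}\,dX=\omega\sqrt{y'-1}\;y^{r/2-1}\,de\,d\sigma=\omega\,v\,de\,d\sigma .
\end{equation}

Let
\[
g_L(Y)=\tfrac12|Y|^2+\sum_{\nu\in L\Gamma}\big(b(Y-\nu)-\tfrac12|Y-\nu|^2\big).
\]
The summands have disjoint supports, so $g_L$ is smooth, $W$-invariant and uniformly convex. For $|X|\leq a$,
\[
D_{g_L}(0,\nu+X)=\tfrac12|\nu|^2+\nu\cdot\nabla b(X)+D_b(0,X).
\]
Subtract the Gaussian integral from the integral defining $c_{g_L}$. By \eqref{eq:push}, the ball of radius $a$ about $\nu$ contributes $\omega e^{-s|\nu|^2/2}A_\gamma(s,s\nu)$ to the difference. The complement of these balls contributes nothing. Finally, take $g(Y)=g_L(LY)$, for which $c_g=c_{g_L}$.
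\end{proof}

\section{Unitarity at prescribed times}\label{sec:prescribed}

Let $T$ satisfy \eqref{eq:muntz}, and put $S=2T$. In view of Lemma \ref{lem:bump}, we must find $\gamma$ satisfying \eqref{eq:match} such that the positive zeros of $\LL\gamma+F_\gamma$ are exactly the points of $S$. For large $L$ we will treat $F_\gamma$ as a small perturbation. Set
\[
\ell=2+4\sum_{s\in S}\frac1s,\qquad x_0=\tfrac12\min(S\cup\{1\}),\qquad\mathcal D=\{\zeta:\re\zeta>x_0,\ |\arg\zeta|<\pi/4\}.
\]
We orient $\partial\mathcal D$ positively. The following lemma is a variant of the construction in \cite{LK71}.

\begin{lem}\label{lem:G}
There is a smooth $\kappa\in\mathcal X$ such that $G=\LL\kappa$ satisfies $G(0)=1$, has $S$ as its set of real zeros, and obeys $|G(\zeta)|\geq e^{-C|\zeta|}$ on $\partial\mathcal D$.
\end{lem}

\begin{proof}
Let $\Theta(z)=(1-e^{-z})/z$, and put
\[
G_0(z)=e^{-z}\prod_{k\geq1}\Theta(2^{-k}z),\qquad G(z)=G_0(z)\prod_{s\in S}(1-z/s)\,\Theta(4z/s).
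\]
Both products converge locally uniformly, and the real zeros of $G$ are the points of $S$. The function $G_0$ decreases rapidly on the imaginary axis, and is the Laplace transform of a smooth function supported in $[1,2]$. The factor indexed by $s$ is the Laplace transform of a real distribution supported in $[0,4/s]$. It has modulus at most $1$ on the imaginary axis, because
\[
(1+x^2)\,\frac{\sin^22x}{4x^2}\leq1,\qquad x\in\RR .
\]
(This is clear for $x^2\geq1/3$. Otherwise use $0<\sin(2x)/(2x)\leq1-x^2/2$.) The partial products for $G$ are thus Laplace transforms of smooth functions supported in $J$, and are dominated by $|G_0|$ on the imaginary axis. By Fourier inversion, these functions converge with all derivatives to the required $\kappa$.

For $|\arg x|\leq\pi/4$ we have $|\Theta(x)|\geq e^{-C|x|}$. We also have $|1-x|\geq e^{-C|x|}$ if $|x|\leq1/\sqrt2$ or $\arg x=\pm\pi/4$. One of these two cases applies to $x=\zeta/s$ whenever $\zeta\in\partial\mathcal D$ and $s\in S$. Multiplying the bounds gives the estimate.
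\end{proof}

By \eqref{eq:term}, uniformly in small $\gamma$ and large $L$,
\begin{equation}\label{eq:Fsmall}
|F_\gamma(z)|\leq Ce^{-cL^2\re z}\qquad(\re z\geq x_0).
\end{equation}
Together with Lemma \ref{lem:G}, this shows that
\[
\epsilon_L=\sup_\gamma\int_{\partial\mathcal D}\big|F_\gamma(\zeta)/G(\zeta)\big|\,|d\zeta|\longrightarrow0\qquad(L\to\infty).
\]

\begin{lem}\label{lem:interp}
For $L$ large, there is a continuous map $\gamma\mapsto f_\gamma$, from a ball about $0$ in $\mathcal X$ (independent of $L$) into $\mathcal X$, with the following properties. Each $f_\gamma$ is smooth, $\|f_\gamma\|_{C^1}\leq C\epsilon_L$, and for real $s\geq3x_0/2$,
\[
\LL f_\gamma(s)+F_\gamma(s)=G(s)\,\Phi_\gamma(s),\qquad\text{with }|\Phi_\gamma(s)|\leq C\epsilon_L .
\]
\end{lem}

\begin{proof}
For $\zeta\in\partial\mathcal D$, put $\kappa_\zeta(\sigma)=\int_0^\infty e^{-\zeta x}\kappa(\sigma+x)\,dx$. Each derivative of $\kappa_\zeta$ is bounded uniformly in $\zeta$. Moreover, $\kappa_\zeta'=\zeta\kappa_\zeta-\kappa$, and $\kappa_\zeta(\sigma)$ equals $0$ for $\sigma\geq\ell$ and $e^{\zeta\sigma}G(\zeta)$ for $\sigma\leq1$. Define
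\[
f_\gamma(\sigma)=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{F_\gamma(\zeta)}{G(\zeta)}\,\kappa_\zeta(\sigma)\,d\zeta,\qquad
\Phi_\gamma(s)=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{F_\gamma(\zeta)}{G(\zeta)}\,\frac{d\zeta}{\zeta-s}.
\]
Then $f_\gamma$ is smooth, and both functions are real by symmetry under conjugation. The two bounds hold because $[3x_0/2,\infty)$ lies at positive distance from $\partial\mathcal D$. Continuity in $\gamma$ follows by dominated convergence.

For $\sigma\leq1$ we have $2\pi if_\gamma(\sigma)=\int_{\partial\mathcal D}F_\gamma(\zeta)e^{\zeta\sigma}d\zeta$, which vanishes by \eqref{eq:Fsmall} and Cauchy's theorem. So $f_\gamma\in\mathcal X$. Integration by parts gives
\[
\int_Je^{-s\sigma}\kappa_\zeta(\sigma)\,d\sigma=\frac{G(s)-e^{\zeta-s}G(\zeta)}{\zeta-s}.
\]
Hence, by Cauchy's formula,
\[
\LL f_\gamma(s)=G(s)\Phi_\gamma(s)-\frac1{2\pi i}\int_{\partial\mathcal D}\frac{F_\gamma(\zeta)e^{\zeta-s}}{\zeta-s}\,d\zeta=G(s)\Phi_\gamma(s)-F_\gamma(s).\qedhere
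\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $\theta>0$, let $\mathcal B$ be the set of pairs $(\beta,f)\in\RR\times\mathcal X$ with $|\beta|\leq\theta$ and $\|f\|\leq\theta$. To such a pair we associate
\[
\gamma=-\theta\kappa'-\beta\kappa+f,\qquad\text{so that}\qquad\LL\gamma(z)=-(\theta z+\beta)G(z)+\LL f(z).
\]
Since $\|\gamma\|\leq C\theta$, we can fix $\theta$, independently of $L$, so small that the preceding constructions apply and $\mathcal E(\gamma)\leq\theta/2$ on $\mathcal B$. By Lemma \ref{lem:interp}, for $L$ large the map
\[
(\beta,f)\longmapsto\Big(\int f_\gamma+\mathcal E(\gamma),\ f_\gamma\Big)
\]
is continuous and sends $\mathcal B$ into a relatively compact subset of $\mathcal B$. Schauder's theorem gives a fixed point $(\beta_L,f_L)$. The associated function $\gamma_L$ is smooth, and satisfies \eqref{eq:match} because
\[
\int\gamma_L=-\beta_L+\int f_L=-\mathcal E(\gamma_L).
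\]

As $L\to\infty$ we have $f_L\to0$. Along a sequence of values of $L$, we also have $\beta_L\to\beta_*$ and $\gamma_L\to\gamma_*=-\theta\kappa'-\beta_*\kappa$, with $\beta_*=\mathcal E(\gamma_*)$. The function $\gamma_*$ is not zero, since $\kappa$ is nonzero and has compact support. Therefore $\beta_*>0$.

Let $N_L=\LL\gamma_L+F_{\gamma_L}$. We claim that, for $L$ large in this sequence, the positive zeros of $N_L$ are exactly the points of $S$. We consider three ranges of $s$.

For $s\geq3x_0/2$, Lemma \ref{lem:interp} gives
\[
N_L(s)=-G(s)\big(\theta s+\beta_L-\Phi_{\gamma_L}(s)\big).
\]
The last factor is positive for $L$ large. So the zeros in this range are those of $G$, namely all the points of $S$.

Next, $A_{\gamma_L}(0,0)=\int\gamma_L\to-\beta_*$. By the uniform Lipschitz bound, there is an $s_*\in(0,x_0)$ such that, for $L$ large, $A_{\gamma_L}(s,\xi)\leq-\beta_*/2$ whenever $0\leq s\leq s_*$, $\xi\in\ft$ and $|\xi|\leq s_*$. Let $0<s\leq s_*$, and consider
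\[
N_L(s)=\sum_{\nu\in L\Gamma}e^{-s|\nu|^2/2}A_{\gamma_L}(s,s\nu).
\]
The terms with $s|\nu|\leq s_*$ are negative, and the term $\nu=0$ is at most $-\beta_*/2$. By \eqref{eq:term}, the remaining terms add up to at most $C\sum_{\nu\in L\Gamma\setminus\{0\}}e^{-s_*|\nu|/4}$, which tends to $0$ as $L\to\infty$. So $N_L<0$ on $(0,s_*]$.

On $[s_*,3x_0/2]$, \eqref{eq:term} shows that $N_L$ converges uniformly to $-(\theta s+\beta_*)G(s)$. This is negative there, since $G(0)=1$ and $G$ has no real zero below $2x_0$. The claim follows.

Lemma \ref{lem:bump} and Proposition \ref{prop:periodic} now give a complexifier $h$ with $\TT(h,Q(h))=T$. It is not quadratic, because $T\neq(0,\infty)$.
\end{proof}

\end{document}
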